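\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\n}{{\bf n}}
\newcommand{\kk}{{\bf k}}
\newcommand{\e}{{\bf e}}
\newcommand{\w}{{\bf w}}
\newcommand{\vv}{{\bf v}}
\newcommand{\N}{{\bf N}}
\newcommand{\J}{{\bf J}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sm}{S_{{\bf J}_0}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\sc The Three-Body Geometric Phase\\ from the Line of Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Results}

\subsection{Montgomery's reconstruction formula}

Three masses move in space under their mutual forces, with their center
of mass at rest at the origin. Suppose that at time $t_1$ their triangle
has regained the shape it had at time $0$.
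{\sc Through what rotation has it turned?}
Montgomery \cite{Montgomery} answered with a dynamic phase plus a
geometric phase. We give a short proof of his formula by showing that it
is the integral of one scalar equation, the equation for the precession
of the plane of the triangle.

Let $\J_0\neq 0$ be the angular momentum and $J_0$ its length. Call the
direction $\kk=\J_0/J_0$ {\sc vertical}. Orient the moving triangle by a
smooth unit normal $\n(t)$, with initial and final values $\n_0,\n_1$.
The hypothesis is that some rotation $R$ carries the initial oriented
triangle to the final one, up to scale. Let $R_0$ be the shortest
rotation from $\n_0$ to $\kk$, and $R_1$ the shortest from $\kk$ to
$\n_1$. Then
\begin{equation}
R=R_1\,Z(\Delta\theta)\,R_0 ,
\label{eq:R}
\end{equation}
where $Z(s)$ denotes rotation about $\kk$ through the angle $s$. The
unknown is $\Delta\theta$.

The dynamic phase is the time integral of
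\begin{equation}
\omega=\J_0\cdot\I^{-1}\J_0 ,
\label{eq:omega}
\end{equation}
where $\I$ is the inertia tensor of the triangle. The geometric phase is
an integral in the space $\Sm$ of oriented triangles modulo dilations and
rotations about $\kk$. This space fibers over the {\sc shape sphere} $S$
of similarity classes of oriented triangles. Each fiber is the sphere of
directions which $\kk$ can have when seen from the triangle. Let
$z_1,\theta_1$ be the normalized height and the longitude on $S$. Let
$z_2=\kk\cdot\n$ and $\theta_2$ be the height and longitude of $\kk$ in a
right-handed frame of principal axes of inertia with third axis $\n$.
Montgomery's two-form is
\begin{equation}
\Omega=J_0\left\{\tfrac12\,d(z_1z_2)\wedge d\theta_1
+dz_2\wedge d\theta_2\right\}.
\label{eq:Omega}
\end{equation}
We will see that it is smooth and closed on all of $\Sm$.

The motion projects to a path in $\Sm$ with both ends in one fiber. Join
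the north pole ($z_2=1$) of that fiber to the two ends by meridians, and
orient the resulting loop $\gamma$ by the motion. (If $\n_i=-\kk$, then
$R_i$ may be a half-turn about any horizontal axis, and one uses the
meridian traced out during that half-turn.)

\begin{theorem}[Montgomery]
\label{thm:main}
The loop $\gamma$ bounds a disc in $\Sm$, and for every such disc $D$,
\begin{equation}
J_0\,\Delta\theta=\int_0^{t_1}\omega\,dt+\iint_D\Omega
\pmod{2\pi J_0}.
\label{eq:main}
\end{equation}
\end{theorem}

The potential may be any smooth function of the mutual distances, and
the motion may pass through collinear configurations. The modulus,
implicit in \cite{Montgomery}, reflects the fact that $\Delta\theta$ is
an angle.

\subsection{The planar case}

If $\n\equiv\kk$, then $z_2=1$ and $\omega=J_0^2/I$, where $I$ is the
polar moment of inertia. Formula (\ref{eq:main}) becomes
$$\Delta\theta=\int_0^{t_1}\frac{J_0}{I}\,dt
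+\frac12\iint_D dz_1\wedge d\theta_1,$$
with $D$ a disc in the shape sphere. For this earlier result see
\cite{Guichardet}, \cite{Iwai}, \cite{HS}. We do not assume it. The same
calculation covers planar and spatial motions.

\subsection{Structure of the calculation}

The plane of the triangle cuts the horizontal plane in the {\sc line of
nodes}. We measure everything in the frame whose first axis is this line
and whose third is $\n$. In that frame a single dot product gives the
rate at which the line turns, and the form $\Omega$ has an evident
primitive. Integrating the rate gives (\ref{eq:main}).

The proof in \cite{Montgomery} runs differently. It puts Guichardet's
connection on the $SO(3)$-bundle of oriented triangles, computes it from
the Hopf connection and a gauge transformation, takes the differential of
the Maurer--Cartan term from the rigid body formula \cite{Rigid}, and
integrates around a loop of five arcs in configuration space. Kuang
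\cite{Kuang} has given a calculus proof of a related formula which needs
neither similar endpoints nor constant angular momentum. He first proves
a planar area formula, then rotates the moving triangle into a fixed
plane, using spherical angles for $\n$ as we do. His area term lives on
$S$ and his time integrand is not $\omega$, so his two terms are not
those of (\ref{eq:main}). Cabrera \cite{Cabrera} extends the rigid body
formula to deforming bodies, again by means of a connection. The proof
below uses no connection, and neither the rigid body formula nor the
planar one.

Its ingredients are old. The use of nodes, and the recovery of their
longitude by a quadrature, go back to Jacobi \cite{Jacobi} and Radau
\cite{Radau}. For the node of the plane of the three bodies see
\cite[Chapter XIII]{Whittaker} and \cite{vKW}. Oriented triangles are due
to Hsiang, and their description by a frame and a planar triangle is in
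Hsiang and Straume \cite{HS}, who also study the motion of $\n$. We claim
no novelty for Lemma \ref{lem:normal} or for the existence of a
quadrature for the node. Our contribution is the observation that this
quadrature, written as in Theorem \ref{thm:node}, already is
Montgomery's formula.

\subsection{Structure of paper}

Section 2 sets up the node frame and states two theorems, one on the
precession of the node and one on $\Omega$. They are proved in \S 3, and
Theorem \ref{thm:main} is deduced in \S 4. The appendix writes out the
principal axes, which serve only to put $\Omega$ in the form
(\ref{eq:Omega}) and to read off two of its integrals.

\section{Constructions, Notation, Theorems}

\subsection{Basic Notation}

We describe the triangle $(\q_1,\q_2,\q_3)$ by its normalized Jacobi
vectors
$$\x_1=\sqrt{\mu_1}\,(\q_1-\q_3),\qquad
\x_2=\sqrt{\mu_2}\left(\q_2-\frac{m_1\q_1+m_3\q_3}{m_1+m_3}\right),$$
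where $\mu_1=m_1m_3/(m_1+m_3)$ and $\mu_2=m_2(m_1+m_3)/(m_1+m_2+m_3)$.
Then
$$I=\sum\|\x_a\|^2,\qquad \J_0=\sum\x_a\times\dot\x_a,\qquad
\I\vv=\sum\x_a\times(\vv\times\x_a).$$
In particular $I>0$, because $\J_0\ne0$, and
\begin{equation}
\I\n=I\n\quad\hbox{for every normal $\n$ to the triangle.}
\label{eq:eigen}
\end{equation}
At a collinear configuration $\I$ is singular, and (\ref{eq:omega}) means
$\omega=\J_0\cdot\vv$ for any solution $\vv$ of $\I\vv=\J_0$. Since $\I$
is symmetric, all solutions give the same value.

Fix a horizontal unit vector $\e$, and identify the horizontal plane with
$\C$ so that $\e=1$ and $Z(s)$ is multiplication by $e^{is}$. Let $X(s)$
denote rotation about $\e$ through the angle $s$.

\subsection{Oriented Triangles}

An {\sc oriented triangle} is a triangle together with a unit vector $\n$
orthogonal to $\x_1$ and $\x_2$. Motions which stay in the horizontal
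plane are oriented by $\n\equiv\kk$ or $\n\equiv-\kk$. The next lemma
orients all others.

\begin{lemma}
\label{lem:normal}
A motion which does not stay in the horizontal plane has a smooth unit
normal $\n(t)$, unique up to sign, and $\n(t)$ is never vertical.
\end{lemma}

{\sc Proof.} The four vectors $\x_a,\dot\x_a$ are never all horizontal at
once. Otherwise the motion and its mirror image in the horizontal plane
would solve Newton's equations with the same data, and so would coincide.
Put $\N=\x_1\times\x_2$ and fix a time $t_*$.

If $\N(t_*)\ne0$, then $\N$ is a smooth normal near $t_*$. Were it
vertical at $t_*$, the $\x_a$ would be a basis of the horizontal plane.
The horizontal part of $\J_0$, which is zero, would be
$\sum(\kk\cdot\dot\x_a)\,\x_a\times\kk$. The $\dot\x_a$ would then be
horizontal too, which is excluded.

If $\N(t_*)=0$, we can arrange $\x_2(t_*)=0$ by replacing $(\x_1,\x_2)$
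with $(c\x_1+s\x_2,\,c\x_2-s\x_1)$ for constants with $c^2+s^2=1$. This
changes neither $\N$ nor the formula for $\J_0$. At $t_*$ we now have
$\J_0=\x_1\times\dot\x_1$, so $\x_1$ and $\dot\x_1$ are nonzero and
horizontal. Hence $\dot\x_2$ is not horizontal, and
$\dot\N=\x_1\times\dot\x_2$ has a nonzero horizontal part. So
$\N(t)/(t-t_*)$ is a smooth normal near $t_*$ which is not vertical.

The zeros of $\N$ are thus isolated. The local normals, made unit,
therefore agree up to sign and patch together along the time interval.
QED

\subsection{The Reduced Space}

A {\sc frame} for an oriented triangle is a rotation $U$ with $U\kk=\n$.
It determines a point $\zeta=(\zeta_1,\zeta_2)$ of the unit sphere
$S^3\subset\C^2$ and a point $\ell$ of the unit sphere $S^2$ by
$$\x_a=\sqrt I\;U\zeta_a,\qquad \ell=U^{-1}\kk .$$
The pair $(\zeta,\ell)$ determines the oriented triangle up to dilation
and rotation about $\kk$. The other frames $UZ(-s)$ give the pairs
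$(e^{is}\zeta,Z(s)\ell)$. Dividing by this free circle action, we get
$$S=S^3/S^1,\qquad \Sm=(S^3\times S^2)/S^1 .$$
In any frame we write $z_2,\theta_2$ for the height and longitude of
$\ell$. We will need the one-form
$$\eta=\Im(\bar\zeta_1\,d\zeta_1+\bar\zeta_2\,d\zeta_2)$$
on $S^3$. Along a circle $s\mapsto e^{is}\zeta$ it equals $ds$.

\subsection{The Node Frame}

By Lemma \ref{lem:normal}, every motion has smooth angles
$\psi(t)\in\mathbb{R}$ and $\phi(t)\in[0,\pi]$ for which
$$U(t)=Z(\psi)X(\phi)$$
is a frame. We call it the {\sc node frame}. The angle $\phi$ is the
inclination of the triangle, and $\psi$ is the longitude of its line of
nodes. For a horizontal motion $\phi$ is constantly $0$ or $\pi$, and any
smooth function will do for $\psi$. From now on $\zeta(t)$ refers to the
node frame.

\begin{theorem}
\label{thm:node}
At all times, collinear or not,
\begin{equation}
\omega=J_0\,\bigl(\dot\psi+\cos\phi\;\eta(\dot\zeta)\bigr).
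\label{eq:node}
\end{equation}
\end{theorem}

In the node frame $\ell=X(-\phi)\kk$, so that $z_2=\cos\phi$ and
$\theta_2=\pi/2$. The motion therefore projects to the path
$p(\zeta(t),\phi(t))$, where $p$ is the smooth map
$$p:S^3\times[0,\pi]\to\Sm,\qquad p(\zeta,\phi)=[\zeta,X(-\phi)\kk].$$
When $|z_2|<1$ exactly one frame has $\theta_2=\pi/2$, so $p$ identifies
$S^3\times(0,\pi)$ with $\{|z_2|<1\}$. At $\phi=0$ and $\phi=\pi$ it
collapses each circle $e^{is}\zeta$ to a point.

\begin{theorem}
\label{thm:form}
Formula (\ref{eq:Omega}) defines a smooth closed two-form on $\Sm$, and
\begin{equation}
p^*\Omega=-J_0\,d(\cos\phi\;\eta).
\label{eq:exact}
\end{equation}
The integral of $\Omega$ over any closed oriented surface is an integer
multiple of $2\pi J_0$.
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:node}}

The node frame has angular velocity
$\w=\dot\psi\,\kk+\dot\phi\,Z(\psi)\e$, and
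$$\dot\x_a=\w\times\x_a+\sqrt I\;U\dot\zeta_a+\frac{\dot I}{2I}\,\x_a .$$
Cross $\x_a$ into this and sum over $a$. Using
$\zeta_a\times\dot\zeta_a=\Im(\bar\zeta_a\dot\zeta_a)\,\kk$ and then
(\ref{eq:eigen}), we get
$$\J_0=\I\w+I\,\eta(\dot\zeta)\,\n
=\I\bigl(\w+\eta(\dot\zeta)\,\n\bigr).$$
Hence $\omega=J_0\,\kk\cdot(\w+\eta(\dot\zeta)\,\n)$. Since
$\kk\cdot\w=\dot\psi$ and $\kk\cdot\n=\cos\phi$, this is
(\ref{eq:node}). QED

\subsection{Proof of Theorem \ref{thm:form}}

A change of frame by a variable angle $s$ adds $ds$ to both $d\theta_2$
and $\eta$. So
$$\lambda=z_2\,(d\theta_2-\eta)$$
is a one-form on $\{|z_2|<1\}\subset\Sm$ which may be evaluated in any
frame. Near any shape, choose the frame so that $\zeta$ is a smooth
function of shape. Then
$$d\lambda=dz_2\wedge d\theta_2-d(z_2\eta).$$
The first term is minus the area form of the $\ell$-sphere. Both terms
are thus smooth at $z_2=\pm1$, and $J_0\,d\lambda$ extends to a smooth
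closed form on $\Sm$. In the frame of principal axes
$\eta=-\frac12z_1\,d\theta_1$ (see the appendix), so this form is
(\ref{eq:Omega}). In the node frame $d\theta_2=0$, which gives
(\ref{eq:exact}) for $0<\phi<\pi$, and by continuity at $\phi=0,\pi$.

The sets $P_\pm=\{z_2=\pm1\}$ are copies of $S$. On them
$\Omega=\pm\frac12J_0\,dz_1\wedge d\theta_1$, whose integral is
$2\pi J_0$ up to sign. The open sets $\{z_2>-1\}$ and $\{z_2<1\}$ cover
$\Sm$ and deformation retract along meridians onto $P_+$ and $P_-$. Their
intersection $S^3\times(0,\pi)$ has no first homology. By
Mayer--Vietoris, $P_+$ and $P_-$ generate $H_2(\Sm;\mathbb{Z})$. QED

\section{Derivation of the reconstruction formula}

\subsection{The angle}

Write $\psi_0,\phi_0$ and $\psi_1,\phi_1$ for the initial and final
angles of the node frame. The shortest rotations are rotations about the
lines of nodes:
$$R_0=Z(\psi_0)X(-\phi_0)Z(-\psi_0),\qquad
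R_1=Z(\psi_1)X(\phi_1)Z(-\psi_1).$$
(If $\n\equiv-\kk$, choose the free function $\psi$ so that these are the
given half-turns.) The initial and final shapes agree, so
$\zeta(t_1)=e^{i\beta}\zeta(0)$ for some real $\beta$. Hence
$$R=U(t_1)\,Z(\beta)\,U(0)^{-1}=R_1\,Z(\psi_1+\beta-\psi_0)\,R_0 ,$$
and in (\ref{eq:R}) we may take
\begin{equation}
\Delta\theta=\psi_1-\psi_0+\beta .
\label{eq:angle}
\end{equation}

\subsection{The line integral}

Let $\Gamma$ be the following loop in $S^3\times[0,\pi]$. Go from
$(\zeta(0),0)$ to $(\zeta(0),\phi_0)$ with $\zeta$ fixed. Follow the
motion $(\zeta(t),\phi(t))$. Go back to $\phi=0$ with $\zeta$ fixed.
Finally follow $(e^{is}\zeta(0),0)$ from $s=\beta$ to $s=0$. The map $p$
sends the first three sides to $\gamma$ and the fourth to a point.

The form $\eta$ vanishes on the first and third sides. On the second we
use (\ref{eq:node}), and on the fourth $\cos\phi\;\eta=ds$. With
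(\ref{eq:angle}) this gives
$$J_0\oint_\Gamma\cos\phi\;\eta
=\int_0^{t_1}(\omega-J_0\dot\psi)\,dt-J_0\beta
=\int_0^{t_1}\omega\,dt-J_0\,\Delta\theta .$$
As $S^3\times[0,\pi]$ is simply connected, $\Gamma$ bounds a disc. Its
image $D$ under $p$ is a disc bounded by $\gamma$. By (\ref{eq:exact})
and Stokes' theorem, the left side above is $-\iint_D\Omega$. This proves
(\ref{eq:main}) for $D$, as an equality of real numbers. Any other disc
bounded by $\gamma$ forms a closed surface with $D$, so by Theorem
\ref{thm:form} it changes the integral by a multiple of $2\pi J_0$.
Theorem \ref{thm:main} is proved. QED

\medskip
{\sc Remark.} Montgomery also characterizes $\Omega$ through the
connection ${\bf A}=\I^{-1}\sum\x_a\times d\x_a$. The calculation of
\S 3.1 applies to any path of noncollinear triangles with nonvertical
normal, and gives $\J_0\cdot{\bf A}=J_0(d\psi-\lambda)$. So
$d(\J_0\cdot{\bf A})$ pushes down to $-\Omega$. This is Theorem 4 of
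\cite{Montgomery} except for the sign. The sign found here is the one
which (\ref{eq:main}) requires when $D$ is oriented by the motion.

\section{Appendix: the principal axes}

The Hopf map
$$\zeta\mapsto\bigl(|\zeta_1|^2-|\zeta_2|^2,\;
2\Re\bar\zeta_1\zeta_2,\;2\Im\bar\zeta_1\zeta_2\bigr)$$
identifies $S$ with the unit sphere, and $z_1,\theta_1$ are the height and
longitude of the image. Thus
$$z_1=\frac{2\,\n\cdot(\x_1\times\x_2)}{I}
=4\sqrt{\frac{m_1m_2m_3}{m_1+m_2+m_3}}\;\frac{\Delta}{I},$$
where $\Delta$ is the oriented area of the triangle. For $|z_1|<1$, take
$u>|v|$ with $u^2+v^2=1$ and $2uv=z_1$. Put $\tau=\theta_1/2$ and
$$\zeta_1=u\cos\tau-iv\sin\tau,\qquad \zeta_2=u\sin\tau+iv\cos\tau .$$
The Hopf map sends this point to
$((u^2-v^2)\cos2\tau,\,(u^2-v^2)\sin2\tau,\,2uv)$, so it has the shape
$(z_1,\theta_1)$. Its product of inertia $\sum\Re\zeta_a\,\Im\zeta_a$ is
zero, so its frame consists of principal axes. The other such frames
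differ from this one by constant multiples of a quarter-turn, which
affect neither $\eta$ nor $d\theta_2$. Since the product of inertia
vanishes identically,
$$\eta=2\sum\Re\zeta_a\;d(\Im\zeta_a)=-2uv\,d\tau
=-\tfrac12\,z_1\,d\theta_1 .$$

\begin{thebibliography}{30}

\bibitem{Cabrera} A. Cabrera, {\em A generalized Montgomery phase formula
for rotating self deforming bodies}, arXiv:math-ph/0611051 (2006).

\bibitem{Guichardet} A. Guichardet, {\em On rotation and vibration
motions of molecules}, Ann. Inst. H. Poincar\'e, Phys. Th\'eor.
{\bf 40}, 329--342 (1984).

\bibitem{HS} W.-Y. Hsiang and E. Straume, {\em Kinematic geometry of
triangles and the study of the three-body problem},
arXiv:math-ph/0608060 (2006).

\bibitem{Iwai} T. Iwai, {\em A geometric setting for classical molecular
dynamics}, Ann. Inst. H. Poincar\'e, Phys. Th\'eor. {\bf 47}, 199--219
(1987).

\bibitem{Jacobi} C. G. J. Jacobi, {\em M\'emoire sur l'\'elimination des
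noeuds dans le probl\`eme des trois corps}, J. Math. Pures Appl. (1)
{\bf 9}, 313--333 (1844).

\bibitem{vKW} E. R. van Kampen and A. Wintner, {\em On a symmetrical
canonical reduction of the problem of three bodies}, Amer. J. Math.
{\bf 59}, 153--166 (1937).

\bibitem{Kuang} W. Kuang, {\em On shape sphere and rotation of three-body
motion}, arXiv:2106.15106 (2021).

\bibitem{Rigid} R. Montgomery, {\em How much does the rigid body rotate?
A Berry's phase from the 18th century}, Amer. J. Phys. {\bf 59}, 394--398
(1991).

\bibitem{Montgomery} R. Montgomery, {\em The geometric phase of the
three-body problem}, Nonlinearity {\bf 9}, 1341--1360 (1996). We follow
the version arXiv:dg-ga/9510005.

\bibitem{Radau} R. Radau, {\em Sur une propri\'et\'e des syst\`emes qui
ont un plan invariable}, J. Math. Pures Appl. (2) {\bf 14}, 167--229
(1869).

\bibitem{Whittaker} E. T. Whittaker, {\em A Treatise on the Analytical
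Dynamics of Particles and Rigid Bodies}, 4th ed., Cambridge University
Press (1937).

\end{thebibliography}
\end{document}
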